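# Contextuality under minimal assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simmons, Wallman, Pashayan, Bartlett and Rudolph showed that operationally equivalent preparations cannot always have the same ontic support, and that a weak form of measurement noncontextuality forces sufficiently distant pure states to have disjoint supports. We determine when supports must be disjoint if no noncontextuality is assumed at all. For any distribution over the ontic states of any ontological model, there is one density operator that dominates every pure state, weighted by the probability of that state's support, up to a factor $4(1-1/d)$. This factor is optimal in every dimension $d$. It follows that a set of states has a model in which all its non-orthogonal pairs overlap if and only if it lies in the range of a Hilbert–Schmidt operator. In infinite dimension, each state is therefore exactly disjoint from almost every other. Moreover, every model then contains infinitely many preparations of a single density operator with pairwise disjoint supports. These obstructions arise among the finite-energy states of a Hamiltonian $\hat H\ge0$ precisely when $\operatorname{tr}(1+\hat H)^{-1}=\infty$, as it is for a harmonic oscillator.

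## 1. Introduction

Procedures that quantum theory treats as identical cannot always be represented identically in a hidden variable model. This was found for measurements by Bell [1] and by Kochen and Specker [2], and was extended to preparations by Spekkens [3]. Such a theorem becomes stronger as the notion of "represented identically" becomes weaker. Simmons *et al.* [4] asked only for equal supports, and showed that even this fails for preparations. They also considered *faithful* models, in which the possibility and the certainty of a measurement outcome do not depend on its context. In such models they proved that two pure states have disjoint supports whenever their inner product is below a dimension-dependent threshold. Like the argument of Pusey, Barrett and Rudolph [5], this obtains disjointness from an auxiliary assumption.

In finite dimension some assumption is unavoidable. Building on Lewis *et al.* [6], Aaronson, Bouland, Chua and Lowther [7] constructed, in every finite dimension, a *maximally nontrivial* model: one in which all non-orthogonal states overlap. Unconditional theorems have therefore bounded the size of the overlap [8, 9, 10]. Most recently, Saha, Ray, Manna and Leifer [11] gave families of states for which the ontic overlap of almost all pairs vanishes while the quantum overlap tends to one as the dimension grows. They also obtain vanishing overlap for all pairs in models that include transformations. For mixed states, Marvian [12] studied the largest distance between the distributions of equivalent preparations. Ray, Visweshwaran and Saha [13] found sets of three or four equivalent preparations with no common ontic state, and pairs whose overlap tends to zero with the dimension.

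We prove an operator inequality that holds for all pure states at once, in every prepare-and-measure model (Theorem 1). It has a converse, so we can say exactly which sets of states admit a maximally nontrivial model (Theorem 2). In infinite dimension this gives exact disjointness for almost all pairs, with no faithfulness, preparation independence or dynamics (Theorems 3 and 5). It also strengthens the preparation theorem of [4] from unequal supports to disjoint supports, and identifies exactly when that strengthening holds (Theorem 4).

## 2. Notions of Noncontextuality

### 2.1 Ontological models and supports

Let $\mathcal H$ be a separable complex Hilbert space of dimension $d$, with $2\le d\le\infty$. A nonzero vector is also used to denote the pure state that it defines.

An ontological model consists of a measurable space $(\Lambda,\Sigma)$, a probability measure $\mu_{\mathcal P}$ for each preparation $\mathcal P$, and measurable response functions $\xi_{\mathcal M}(k|\lambda)\ge0$, summing to one over $k$, for each measurement $\mathcal M=\{E_k\}$. They satisfy
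$$\int\xi_{\mathcal M}(k|\lambda)\,d\mu_{\mathcal P}(\lambda)=\operatorname{tr}(E_k\rho_{\mathcal P}).$$
A pure state may have many preparations, with unrelated distributions. We assume no regularity in $\mathcal P$ or $\mathcal M$ unless we say so.

Measurements have finitely many outcomes. For $d<\infty$ a model must cover all POVMs. For $d=\infty$ Theorems 1–6 need only projective measurements, because a POVM on a finite-dimensional subspace has a Naimark dilation inside $\mathcal H$. The models that we construct cover all POVMs.

An *ensemble* is a finite or countable random choice among pure-state preparations. As usual, it is represented by the corresponding mixture of distributions. Nonzero vectors $x_i$ with $\sum_i\|x_i\|^2<\infty$ specify an ensemble with probabilities proportional to $\|x_i\|^2$ and density operator proportional to $\sum_i|x_i\rangle\langle x_i|$.

We treat supports measure-theoretically. Two distributions have *the same support* if they have the same null sets. They are *disjoint* if they are mutually singular, and otherwise they *overlap*. Two ensembles are disjoint exactly when every member of one is disjoint from every member of the other.

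**Definition 1 (Support weight).** For probability measures $\nu,\mu$ on $\Lambda$, the weight that $\nu$ gives to the support of $\mu$ is
$$s(\nu,\mu)=\min\{\nu(S):S\in\Sigma,\ \mu(S)=1\}.$$

The minimum is attained, by the intersection of a minimising sequence. A minimiser $S$ has the property
$$N\subseteq S,\ \ \mu(N)=0\quad\Rightarrow\quad\nu(N)=0,\tag{1}$$
since otherwise $S\setminus N$ would do better. The support weight vanishes exactly for disjoint measures, and it is at least the classical overlap $\int\min(d\nu,d\mu)$.

### 2.2 Overlap Noncontextuality

In the framework of [4], a noncontextuality assumption says that an operational relation implies an ontological one. Probabilistic noncontextuality asks that preparations of the same density operator have equal distributions. Hardy noncontextuality asks that they have the same support. Possibilistic noncontextuality asks for the same support whenever the density operators have the same kernel. All three imply the following.

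**Definition 2 (Overlap Noncontextuality).** A model is overlap noncontextual if $\mu_{\mathcal P_1}$ and $\mu_{\mathcal P_2}$ overlap whenever $\rho_{\mathcal P_1}=\rho_{\mathcal P_2}$.

This asks only that an observer who knew $\lambda$ could not always tell two equivalent preparations apart. Its violation is the strongest form of preparation contextuality considered in [13].

### 2.3 Thin sets of states

For a density operator $\sigma$, let $R_\sigma$ be the range of $\sigma^{1/2}$. We do not take its closure.

**Definition 3 (Thin set).** A set of vectors or pure states is *thin* if it is contained in $R_\sigma$ for some density operator $\sigma$. Equivalently, it lies in the range of a Hilbert–Schmidt operator.

We use Douglas's theorem [14]: for bounded operators, $\operatorname{ran}A\subseteq\operatorname{ran}B$ if and only if $AA^\dagger\le cBB^\dagger$ for some $c>0$. In particular,
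$$\psi\in R_\sigma\quad\Longleftrightarrow\quad p|\psi\rangle\langle\psi|\le\sigma\ \text{ for some }p>0.\tag{2}$$
Thus $R_\sigma$ consists of the states that occur in ensembles for $\sigma$. Averaging density operators shows that the span of two thin sets is thin.

For $d<\infty$ every set is thin. For $d=\infty$, compactness of $\sigma^{1/2}$ makes $R_\sigma$ a countable union of compact sets, and hence a proper, meagre subspace of $\mathcal H$.

## 3. Restrictions on ontological models without noncontextuality

Write $c_d=4(1-1/d)$ and $c_\infty=4$. Unit vectors $\psi_1,\dots,\psi_n$ are *antidistinguishable* if some POVM $\{E_i\}_{i=1}^n$ has $E_i\psi_i=0$ for all $i$ [15].

Our first lemma starts from the usual dual certificate for this property [16]. It is an operator counterpart of the criterion of Johnston, Russo and Sikora [17], which compares the square roots of the eigenvalues of the Gram matrix.

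**Lemma 1.** *Let $2\le m<\infty$. If unit vectors $\psi_1,\dots,\psi_n\in\mathbb C^m$ are not antidistinguishable, there is a density operator $\sigma$ with $|\psi_i\rangle\langle\psi_i|\le c_m\sigma$ for all $i$.*

*Proof.* Consider the convex cone generated by the rank-one projectors that annihilate at least one $\psi_i$. It is closed, since its generators form a compact set of operators of trace one. By hypothesis it does not contain $\mathbb 1$. Separation gives a Hermitian $Y$ such that
$$\operatorname{tr}Y>0,\qquad\langle x|Y|x\rangle\le0\ \text{ whenever }x\perp\psi_i\text{ for some }i.$$
Every two-dimensional subspace contains a nonzero vector orthogonal to $\psi_1$, so $Y$ has exactly one positive eigenvalue. After rescaling,
$$Y=|u\rangle\langle u|-T,\qquad\|u\|=1,\quad T\ge0,\quad Tu=0,\quad\operatorname{tr}T<1.$$

Let $Q=\mathbb 1-|u\rangle\langle u|$. Fix $\psi=\psi_i$ and write $\psi=\alpha u+h$ with $h\perp u$. For $z\perp u$, the vector $\langle\psi|z\rangle u-\langle\psi|u\rangle z$ is orthogonal to $\psi$. Evaluating $Y$ on it gives
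$$|\langle z|h\rangle|^2\le|\alpha|^2\langle z|T|z\rangle.$$
This extends to all $z$, because both sides depend only on $Qz$. We also have $|\langle z|h\rangle|\le\|h\|\,\|Qz\|$. Combining the two bounds with weights $\theta\in[0,1]$ and $1-\theta$,
$$|\langle z|\psi\rangle|\le|\alpha|\Big(|\langle z|u\rangle|+\theta\sqrt{\langle z|T|z\rangle}\Big)+\|h\|\,(1-\theta)\|Qz\|.$$
Since $|\alpha|^2+\|h\|^2=1$, two applications of the Cauchy–Schwarz inequality give
$$|\psi\rangle\langle\psi|\le(1+\theta)\big(|u\rangle\langle u|+\theta T\big)+(1-\theta)^2Q.$$
The right side does not depend on $i$. Its trace is at most $(1+\theta)^2+(m-1)(1-\theta)^2$, which equals $c_m$ at $\theta=1-2/m$. ∎

**Theorem 1.** *For every ontological model and every probability measure $\nu$ on its ontic space, there is a density operator $\sigma_\nu$ such that*
$$s(\nu,\mu_{\mathcal P})\,|\psi\rangle\langle\psi|\le c_d\,\sigma_\nu\tag{3}$$
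*for every unit vector $\psi$ and every preparation $\mathcal P$ of $\psi$. In particular, every preparation of a state outside $R_{\sigma_\nu}$ is disjoint from $\nu$. The constant $c_d$ is optimal for every $d\le\infty$.*

*Proof.* First take finitely many preparations $\mathcal P_1,\dots,\mathcal P_n$, of states $\psi_1,\dots,\psi_n$. Let $S_i$ attain the minimum in $s(\nu,\mu_{\mathcal P_i})$. For nonempty $I\subseteq\{1,\dots,n\}$, let $A_I$ be the set of ontic states that belong to $S_i$ precisely when $i\in I$.

Suppose that the states $(\psi_i)_{i\in I}$ are antidistinguished by a measurement $\mathcal M$ with outcomes in $I$. Then
$$N_i=\{\lambda\in S_i:\xi_{\mathcal M}(i|\lambda)>0\}$$
is $\mu_{\mathcal P_i}$-null, and so is $\nu$-null by (1). Some outcome must occur, so these sets cover $A_I$. Hence $\nu(A_I)=0$.

Consequently, whenever $\nu(A_I)>0$, Lemma 1 supplies a density operator $\sigma_I$ with $|\psi_i\rangle\langle\psi_i|\le c_d\sigma_I$ for all $i\in I$. If $d=\infty$, we apply the lemma in a finite-dimensional subspace containing the states. The operator $\tau=\sum_I\nu(A_I)\sigma_I$ has trace at most one, and
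$$c_d\,\tau\ge\sum_{I\ni i}\nu(A_I)\,|\psi_i\rangle\langle\psi_i|=\nu(S_i)\,|\psi_i\rangle\langle\psi_i|.$$

The trace class is the dual of the compact operators, so the set $\{\tau\ge0:\operatorname{tr}\tau\le1\}$ is weak-\* compact. For each $\mathcal P$, condition (3) defines a closed subset of it. We have shown that any finitely many of these subsets intersect, so they all have a common point. Adding a positive operator brings its trace to one.

The statement about $R_{\sigma_\nu}$ follows from (2). Optimality is proved in the appendix. ∎

Taking $\nu$ to be a point mass gives a simple reading of (3). Each ontic state determines a density operator, and every pure state that can produce it with positive probability occurs with weight at least $1/4$ in an ensemble for that operator.

For the converse we need to build models. The method of sharing a small amount of probability between states, and doing so countably often, is that of [6, 7]. We formulate it with trace-class operators so that it works in infinite dimension.

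**Lemma 2.** *Let $Y_1,Y_2,\dots$ be self-adjoint trace-class operators with $t_j=\operatorname{tr}Y_j>0$. There is a model with one distribution $\mu_\psi$ for each pure state, and with ontic states including the labels $j$, in which $\mu_\psi(\{j\})>0$ whenever $Y_j\le|\psi\rangle\langle\psi|$.*

*Proof.* Let $\Lambda$ be the disjoint union of the labels and the projective space of $\mathcal H$. For a unit vector $\psi$, put
$$J_\psi=\{j:Y_j\le|\psi\rangle\langle\psi|\},\qquad q_j=2^{-j-1},\qquad w_\psi=\sum_{j\in J_\psi}q_jt_j.$$
Then $w_\psi\le1/2$, because $t_j\le1$ for $j\in J_\psi$. Define
$$\mu_\psi=\sum_{j\in J_\psi}q_jt_j\,\delta_j+(1-w_\psi)\,\delta_\psi.$$
For a POVM $\mathcal M=\{E_k\}$, and with $r_+=\max(r,0)$, define
$$\xi_{\mathcal M}(k|j)=\frac{[\operatorname{tr}Y_jE_k]_+}{\sum_l[\operatorname{tr}Y_jE_l]_+},\qquad
\xi_{\mathcal M}(k|\psi)=\frac{\langle\psi|E_k|\psi\rangle-\sum_{j\in J_\psi}q_jt_j\,\xi_{\mathcal M}(k|j)}{1-w_\psi}.$$
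The first denominator is at least $t_j$. Hence $t_j\xi_{\mathcal M}(k|j)\le\langle\psi|E_k|\psi\rangle$ for $j\in J_\psi$, and $\xi_{\mathcal M}(k|\psi)\ge0$. Normalisation and the Born rule hold by construction. Each set $\{\psi:j\in J_\psi\}$ is closed, so the response functions are Borel. ∎

Call a model *maximally nontrivial on* a set $X$ of pure states if a preparation can be chosen for each state in $X$ so that any two non-orthogonal states overlap.

**Theorem 2.** *For a nonempty set $X$ of pure states, the following are equivalent.*

*(a) $X$ is thin.*

*(b) Some ontological model is maximally nontrivial on $X$.*

*(c) In some ontological model, a single distribution $\nu$ overlaps a preparation of every state in $X$.*

*Proof.* (a)⇒(b). Let $X\subseteq R_\sigma$. For vectors $a,b$, write $A=|a\rangle\langle a|$ and $B=|b\rangle\langle b|$, and set
$$W(a,b)=\tfrac12\big(A+B-|A-B|\big).$$
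Then $W\le A$ and $W\le B$. The trace of $W$ is continuous in $(a,b)$, and for unit vectors it equals $1-\sqrt{1-|\langle a|b\rangle|^2}$. Fix a countable dense set $D\subset\mathcal H$. Apply Lemma 2 to all operators of positive trace of the form
$$Y=\tfrac12W(\sigma^{1/2}x,\sigma^{1/2}y)-n^{-2}\sigma,\qquad x,y\in D,\quad n\in\mathbb N.$$

Let $\psi=\sigma^{1/2}x_0$ and $\phi=\sigma^{1/2}y_0$ be non-orthogonal unit vectors. Choose $x,y\in D$ within $1/n$ of $x_0,y_0$. For $a=\sigma^{1/2}x$ and any $z$,
$$|\langle z|a\rangle|\le|\langle z|\psi\rangle|+n^{-1}\|\sigma^{1/2}z\|.$$
Thus $\tfrac12|a\rangle\langle a|\le|\psi\rangle\langle\psi|+n^{-2}\sigma$, and so $Y\le|\psi\rangle\langle\psi|$. Likewise $Y\le|\phi\rangle\langle\phi|$. As $n\to\infty$, $\operatorname{tr}Y\to\frac12\operatorname{tr}W(\psi,\phi)>0$. For large $n$, the label of $Y$ therefore has positive probability under both $\mu_\psi$ and $\mu_\phi$.

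(b)⇒(c). Take a countable dense subset of $X$, and let $\nu$ be a mixture of its chosen distributions with positive weights. Every state in $X$ is non-orthogonal to some member of this subset, and so overlaps $\nu$.

(c)⇒(a). This follows from Theorem 1. ∎

In particular, *an infinite-dimensional system has no maximally nontrivial model*. In any model, the states that overlap a given preparation lie in a meagre subspace. The exceptions are also negligible with respect to explicit probability distributions, which can be fixed before the model is chosen.

Let $d=\infty$, let $(e_n)$ be orthonormal, and let $a_n>0$ satisfy $\sum a_n^2<\infty$. For a fixed vector $x_0$ and independent standard complex Gaussians $g_n$, consider the random state
$$x=x_0+\sum_{n\ge1}a_ng_ne_n.\tag{4}$$

**Theorem 3.** *If $\sum a_n=\infty$, then in every ontological model and for every distribution $\nu$, almost surely every preparation of $x$ is disjoint from $\nu$. If $\sum a_n<\infty$, there is a model in which two independent draws of $x$ almost surely overlap.*

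*Proof.* Suppose $\sum a_n=\infty$. By Theorem 1, it suffices to show that $\Pr(x\in R_\sigma)=0$ for every $\sigma$. Since $R_\sigma+\mathbb Cx_0$ is thin, we may take $x_0=0$.

For $\delta>0$, let $Z=\langle x|(\sigma+\delta)^{-1}|x\rangle$. With $A=\sum a_n|e_n\rangle\langle e_n|$, the variable $Z$ is a sum of independent exponential variables whose means $b_j$ are the eigenvalues of $B=A(\sigma+\delta)^{-1}A$. Therefore
$$\mathbb E\,e^{-Z}=\prod_j(1+b_j)^{-1}\le(1+\operatorname{tr}B)^{-1}.$$
For every $N$, two applications of the Cauchy–Schwarz inequality give
$$\operatorname{tr}B\ge\sum_{n\le N}\frac{a_n^2}{\langle e_n|\sigma|e_n\rangle+\delta}\ge\frac{\big(\sum_{n\le N}a_n\big)^2}{1+N\delta}.$$
Hence $\operatorname{tr}B\to\infty$ as $\delta\to0$.

If $x=\sigma^{1/2}y$ with $\|y\|^2\le K$, then $Z\le K$ for every $\delta$. By Markov's inequality this event has probability at most $e^K/(1+\operatorname{tr}B)$, and so has probability zero. Now take the union over integers $K$.

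Suppose instead that $\sum a_n<\infty$. Then $\sum a_n|g_n|^2<\infty$ almost surely, so $x$ lies in the thin subspace $\mathbb Cx_0+\operatorname{ran}A^{1/2}$. Two independent draws are almost surely non-orthogonal, and Theorem 2 applies. ∎

For example, take an oscillator with $x_0=|0\rangle$, $e_n=|n\rangle$ and $a_n=\eta/(n\ln(n+1))$. Then $\sum a_n=\infty$ while $\sum na_n^2<\infty$. These states almost surely have finite energy, and for small $\eta$ they are close to the vacuum with high probability. Yet in every model, each fixed preparation is exactly disjoint from almost all of them.

## 4. Overlap noncontextuality cannot hold in infinite dimension

We now turn to equivalent preparations. For a linear subspace $V\subseteq\mathcal H$, not necessarily closed, a *$V$-ensemble* is an ensemble of states in $V$.

**Theorem 4.** *If $V$ is thin, there is a model in which any two $V$-ensembles with the same density operator overlap.*

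*If $V$ is not thin, every model contains infinitely many $V$-ensembles that have the same density operator $\rho$ and are pairwise disjoint. Moreover, $\rho$ can be chosen arbitrarily close in trace norm to the density operator of any given $V$-ensemble.*

*Proof.* If $V$ is thin, use the model constructed in Theorem 2. Two ensembles for $\rho$ contain a non-orthogonal pair of members, because $\operatorname{tr}\rho^2>0$. They therefore overlap.

Now suppose that $V$ is not thin. Let $(f_m)$ be the standard basis of $\ell^2$. The *top index* of a nonzero finitely supported vector is the position of its last nonzero coordinate.

We first construct orthonormal bases $\mathcal B_1,\mathcal B_2,\dots$ of $\ell^2$ whose vectors are finitely supported and all have different top indices. Partition $\mathbb N$ into infinite sets $N_1,N_2,\dots$. Let $j(1),j(2),\dots$ list every positive integer infinitely often. For each $k$, choose $m_1<m_2<\cdots$ in $N_k$ with $m_n>j(n)$. The vectors $f_{j(n)}+2^{-n}f_{m_n}$ are linearly independent, and their closed span contains every $f_j$. The Gram–Schmidt process preserves their top indices and produces $\mathcal B_k$.

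Specify the given ensemble by vectors $z_m\in V$ with $\sum\|z_m\|^2=1$, padding with zeros if necessary. Fix $0<\epsilon<1$. We define vectors $Tf_m\in V$ recursively, with $\|Tf_m-z_m\|\le\epsilon2^{-m}$, and extend $T$ linearly.

If $m$ is not the top index of a vector in $\bigcup_k\mathcal B_k$, set $Tf_m=z_m$. Otherwise let $w$ be the unique such vector. Only finitely many basis vectors $w'$ have smaller top index. Their images $Tw'$ are already defined, and a preparation of each has been chosen. Apply Theorem 1 to the average of these distributions. This gives a thin subspace $R$ such that every preparation of a state outside $R$ is disjoint from all of them. If there are no earlier vectors, take $R=\{0\}$.

Choose $y\in V\setminus R$, and set
$$Tf_m=z_m+ty.$$
The coefficient of $f_m$ in $w$ is nonzero, so at most one value of $t$ puts $Tw$ in $R$. Choose any other $t$ with $\|ty\|\le\epsilon2^{-m}$. Then $Tw\ne0$, and we choose any preparation of it.

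The resulting operator $T$ is Hilbert–Schmidt. The chosen preparations of the states $Tw\in V$ are pairwise disjoint, so the ensembles $\{Tw:w\in\mathcal B_k\}$ are pairwise disjoint. For every $k$,
$$\sum_{w\in\mathcal B_k}|Tw\rangle\langle Tw|=TT^\dagger,$$
so they all prepare $\rho=TT^\dagger/\operatorname{tr}TT^\dagger$. Finally,
$$\Big\|TT^\dagger-\sum_m|z_m\rangle\langle z_m|\Big\|_1\le(2+\epsilon)\epsilon,$$
which gives the approximation as $\epsilon\to0$. ∎

Taking $V=\mathcal H$, *quantum theory has an overlap noncontextual model if and only if $d<\infty$*. In infinite dimension, every model has a dense set of density operators for which the ontic state reveals with certainty which of infinitely many equivalent procedures was used. In the language of [12], the inaccessible information equals one and is attained.

The density operator has to depend on the model. All ensembles for a fixed $\rho$ lie in $R_\rho$, so the first part of the theorem gives a model in which they overlap.

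Under a mild regularity condition, four states in a two-dimensional subspace suffice. Call a model *measurable* if $\Sigma$ is countably generated and a preparation of each pure state has been selected so that $\psi\mapsto\mu_\psi(B)$ is Borel for every $B\in\Sigma$.

**Theorem 5.** *In a measurable model with $d=\infty$, let $x,y$ be independent draws from (4), with $\sum a_n=\infty$. Almost surely $\mu_x$ and $\mu_y$ are disjoint, and the ensembles*
$$\{x,\ y\}\qquad\text{and}\qquad\Big\{\tfrac{x+y}{\sqrt2},\ \tfrac{x-y}{\sqrt2}\Big\}$$
*are disjoint preparations of the same rank-two density operator.*

*Proof.* The total variation distance between $\mu_\psi$ and $\mu_\phi$ is a supremum over a countable algebra generating $\Sigma$. Disjointness is therefore a Borel relation.

For fixed $x$, each of $y$, $x+y$ and $x-y$ has a distribution of the form (4). By Theorem 3, each is almost surely disjoint from $x$. Similarly, for fixed $y$, both $x\pm y$ are almost surely disjoint from $y$. Fubini's theorem makes these statements hold for almost all pairs $(x,y)$.

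Both ensembles have density operator proportional to $|x\rangle\langle x|+|y\rangle\langle y|$, and $x,y$ are almost surely linearly independent. ∎

## 5. Further consequences

One might try to avoid these conclusions by admitting only states of finite energy. Whether this works is decided by the spectrum.

**Corollary 1.** *Let $\hat H\ge0$ be self-adjoint, and let $E$ exceed the bottom of its spectrum.*

*If $\operatorname{tr}(1+\hat H)^{-1}<\infty$, some model is maximally nontrivial and overlap noncontextual on the pure states of finite mean energy and their ensembles.*

*Otherwise, no model is maximally nontrivial on the pure states of mean energy at most $E$. Every model then contains infinitely many pairwise disjoint preparations of one density operator of mean energy at most $E$.*

*Proof.* The vectors of finite mean energy form $V=\operatorname{ran}(1+\hat H)^{-1/2}$. By Douglas's theorem, $V$ is thin exactly when $(1+\hat H)^{-1}$ is trace class. The first claim follows from Theorems 2 and 4.

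For the second, take a unit vector $\psi_0$ of mean energy below $E$. For each $v\in V$, the state $\psi_0+tv$ has mean energy below $E$ when $t$ is small. The states of mean energy at most $E$ therefore span $V$ and are not thin, so Theorem 2 applies.

For the last claim, run the proof of Theorem 4 with $z_1=\psi_0$ and all other $z_m=0$, requiring also that $\|\hat H^{1/2}ty\|\le\epsilon2^{-m}$. The mean energy of $\rho$ is $\sum_m\|\hat H^{1/2}Tf_m\|^2/\sum_m\|Tf_m\|^2$, which tends to that of $\psi_0$ as $\epsilon\to0$. ∎

A particle in a one-dimensional box, whose levels grow as $n^2$, falls in the first case. A harmonic oscillator and a particle in a square box fall in the second.

We next ask what removes the thin set of exceptions. Saha *et al.* [11] pass to all pairs by including transformations. Theorem 1 shows that this step needs only a condition on supports, imposed on pure states alone. Suppose that each unitary $U$ is represented by a Markov kernel $\Gamma_U$, so that $\mathcal P$ followed by $U$ is a preparation with distribution $\Gamma_U\mu_{\mathcal P}$.

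**Theorem 6.** *In such a model with $d=\infty$, suppose that all preparations of a pure state $\psi$ have the same support. Then they are disjoint from all preparations of every other pure state.*

*Proof.* Suppose a preparation $\mathcal P$ of $\psi$ overlaps a preparation $\mathcal Q$ of $\alpha\psi+\beta v$, where $v\perp\psi$ is a unit vector and $\beta\ne0$. Some nonzero measure $\kappa$ is then bounded above by both distributions.

Let $U$ fix $\psi$ and take $v$ to any unit vector $v'\perp\psi$. The nonzero measure $\Gamma_U\kappa$ is bounded above by both $\Gamma_U\mu_{\mathcal P}$ and $\Gamma_U\mu_{\mathcal Q}$. The first of these has the same support as $\mu_{\mathcal P}$, so the second overlaps $\mu_{\mathcal P}$.

By Theorem 1, a single thin subspace contains $\psi$ and all the vectors $\alpha\psi+\beta v'$. These span $\mathcal H$, a contradiction. ∎

Finally, we return to the faithful models of [4], in which the sets
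$$\mathcal R(E)=\{\lambda:\xi(E|\lambda)=1\},\qquad\mathcal T(E)=\{\lambda:\xi(E|\lambda)>0\}$$
depend only on the POVM element $E$. The proof in [4] uses projective measurements. With unsharp measurements, in the spirit of Busch's version of Gleason's theorem [18], its threshold disappears by an elementary argument.

**Proposition 1.** *In a faithful model of all POVMs, in any dimension $d\ge2$, distinct pure states are disjoint.*

*Proof.* For distinct states $\psi,\phi$, put
$$E_1=\tfrac12(\mathbb 1-|\psi\rangle\langle\psi|),\qquad E_2=\tfrac12(\mathbb 1-|\phi\rangle\langle\phi|),\qquad E_3=\mathbb 1-E_1-E_2.$$
Since $\|E_3\|<1$, some measurement contains both $E_3$ and $\mathbb 1/n$ for large $n$. Hence $\mathcal R(E_3)\cap\mathcal T(\mathbb 1/n)=\emptyset$. The measurement with $n$ outcomes equal to $\mathbb 1/n$ shows that $\mathcal T(\mathbb 1/n)=\Lambda$, so $\mathcal R(E_3)$ is empty.

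The measurement $\{E_1,E_2,E_3\}$ now gives $\Lambda=\mathcal T(E_1)\cup\mathcal T(E_2)$. The first set is null for every preparation of $\psi$, and the second is null for every preparation of $\phi$. ∎

## 6. Concluding Remarks

For any subspace of states, one condition decides both whether all non-orthogonal states can overlap and whether all equivalent preparations can overlap: the subspace must lie in the range of a Hilbert–Schmidt operator. Finite-dimensional systems meet this condition automatically, which is why exact disjointness of pairs requires auxiliary assumptions there. A single oscillator does not meet it, even at bounded energy.

Like the possibilistic theorems of [4], these results concern the exact predictions of quantum theory, and we do not claim that exact disjointness can be tested in the presence of noise. A natural next question is what replaces inequality (3) when the Born rule holds only to within a fixed error.

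## Appendix

We show that the constant in Theorem 1 cannot be lowered. Fix a finite $m$ with $2\le m\le d$, a unit vector $u$, and a projector $Q$ of rank $m-1$ with $Qu=0$. For $(m-1)/m<t<1$, let
$$X=\{\sqrt t\,u+\sqrt{1-t}\,v:\ Qv=v,\ \|v\|=1\}.$$
For $\psi\in X$ and $\gamma>0$, the identity $\sqrt t\,u=\psi-\sqrt{1-t}\,v$ and the Cauchy–Schwarz inequality give
$$Y:=\frac{\gamma}{1+\gamma}\Big[t|u\rangle\langle u|-(1+\gamma)(1-t)Q\Big]\le|\psi\rangle\langle\psi|.$$
Since $t>(m-1)(1-t)$, we have $\operatorname{tr}Y>0$ for small $\gamma$. Apply Lemma 2 to this single operator, and let $\nu$ be the point mass at its label. Then $s(\nu,\mu_\psi)=1$ for all $\psi\in X$.

Suppose that a density operator $\sigma$ satisfies $|\psi\rangle\langle\psi|\le c\sigma$ throughout $X$. Choose a unit vector $v$ in the range of $Q$ with $(m-1)\langle v|\sigma|v\rangle\le\operatorname{tr}(Q\sigma)$. Evaluate the inequality for $\psi_\pm=\sqrt t\,u\pm\sqrt{1-t}\,v$ on the vectors $u\pm\sqrt{m-1}\,v$, and average over the two signs. The cross terms in $\sigma$ cancel, leaving
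$$\Big(\sqrt t+\sqrt{(m-1)(1-t)}\Big)^2\le c\,\big(\langle u|\sigma|u\rangle+(m-1)\langle v|\sigma|v\rangle\big)\le c.$$
As $t$ decreases to $(m-1)/m$, the left side tends to $c_m$. Take $m=d$ if $d$ is finite, and let $m\to\infty$ otherwise. ∎
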